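\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{example}[thm]{Example}

\newcommand{\alg}{^{\rm alg}}
\newcommand{\perf}{^{\rm perf}}
\newcommand{\ant}{_{\rm ant}}
\newcommand{\aff}{_{\rm aff}}
\newcommand{\Aa}{\mathbb A}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Cc}{\mathbb C}
\newcommand{\CA}{\mathcal A}
\newcommand{\si}{\sigma}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\claim}[1]{\smallskip\noindent{\bf Claim #1.}\ }

\title{Limited orbits and descent in algebraic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the dominant rational self-maps over a function field $L/K$ that
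have a Zariski dense orbit of bounded height. In every dimension and
characteristic, such a map is the quotient of a dynamics on a principal bundle,
defined over $K$, by a subgroup of the structure group; only the subgroup
depends on $L$. This removes the primitivity hypothesis from the dynamical
Northcott theorem of Chatzidakis and Hrushovski, and over $\Cc$ it turns that
theorem into an equivalence.

After a finite extension, the variety is generically a bundle of affine spaces
over a dynamics defined over the constants. In particular the map is isotrivial
whenever the variety is not uniruled.
\end{abstract}

\section{Introduction}

Let $L$ be a finitely generated regular extension of a field $K$. An
\emph{algebraic dynamics} over $L$ is a geometrically integral quasi-projective
variety $V$ over $L$ with a dominant rational map $\phi:V\dto V$. Over a number
field the height is unbounded on every infinite orbit. Over $L$ this fails for
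a dynamics defined over $K$, and one would like to know in what other ways it
can fail. We answer this question for Zariski dense orbits.

For maps of degree $>1$ on $\Pp^1$ there is no other way, by Benedetto \cite{Be}
and Baker \cite{Ba}. For Abelian varieties the answer goes back to Lang and
N\'eron \cite{LN}. In arbitrary dimension, Chatzidakis and Hrushovski
\cite[Theorem 1.11]{CH1} obtain descent to $K$ when $(V,\phi)$ is
\emph{primitive}, that is, has no quotient of dimension strictly between $0$ and
$\dim V$. They also show that descent can fail otherwise \cite[3.5]{CH2}.

The strongest general result known to us is due to Chatzidakis \cite{Ch}. If an
iterate of $\phi$ is dominated by a dynamics over $K$, then $(V,\phi)$ has a
quotient over $K$ of the same degree. As explained in the introduction of
\cite{CH2}, the fibers of such a quotient can be taken almost internal to the
fixed field. This leaves open which fibrations occur, and how they can depend on
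$L$. In characteristic $0$, analytic methods have given Northcott theorems for
particular classes of maps: see Gauthier and Vigny for polarized endomorphisms
\cite{GV1} and regular plane automorphisms \cite{GV2}, and Zhang \cite{Zh} for
endomorphisms of $\Pp^N$.

\begin{para}{\bf Limited sets and descent.}
Embed $V$ in $\Pp^N_L$. A subset of $V(L)$ is \emph{limited} if its points have
homogeneous coordinates in a fixed finite-dimensional $K$-subspace of $L$. These
are the sets of bounded height; cf.\ \cite[\S3]{CH1}. Orbits are always assumed
to avoid the indeterminacy locus of $\phi$.

A \emph{constructible isomorphism} between two dynamics over $L$ is an
$L$-isomorphism between the perfect closures of their function fields that
respects the dynamics. In characteristic $0$ it is a birational conjugacy. A
dynamics \emph{descends} to $K$ if it is constructibly isomorphic to one defined
over $K$. It is \emph{isotrivial} if it descends once $K$ and $L$ are replaced
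by their algebraic closures.
\end{para}

\begin{para}{\bf Principal dynamics.}
A \emph{principal dynamics} over $K$ consists of the following data, all defined
over $K$:
\begin{itemize}
\item an algebraic dynamics $(W,\chi)$;
\item a smooth algebraic group $G$, not necessarily connected or linear;
\item a right $G$-torsor $P\to W$, possibly reducible;
\item a rational map $\psi:P\dto P$ that lifts $\chi$ and commutes with $G$.
\end{itemize}
We shrink $W$ whenever convenient. If $H$ is a smooth subgroup of $G_L$, then
$\psi$ induces a rational self-map of $P_L/H$. When $P_L/H$ is geometrically
irreducible, it is thus an algebraic dynamics over $L$. For a trivial torsor it
has the form
\[
(w,gH)\longmapsto(\chi(w),\,c(w)gH),
\]
a translation variety in the language of \cite{CH1}. The base and the cocycle
$c$ are constant, but the homogeneous space $G/H$ may move. The points of $P(K)$
give orbits that stay in a limited set.
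\end{para}

\begin{para}{\bf Dynamical Northcott over function fields.}
Our main result says that there are no further examples. Its hypothesis on
invariant functions holds automatically when there is a dense orbit.
\end{para}

\begin{thm}\label{main}
Let $(V,\phi)$ be an algebraic dynamics over $L$ of positive dimension, with no
nonconstant invariant rational function. Consider the following conditions.
\begin{itemize}
\item[(a)] There are a point $a\in V(L)$ with Zariski dense orbit and a limited
set $Y$ such that $\{n:\phi^n(a)\in Y\}$ has positive upper Banach density.
\item[(b)] There is a limited set $Y$ such that, for every $n$, the points $a$
with $a,\phi(a),\dots,\phi^n(a)\in Y$ are Zariski dense in $V$.
\item[(c)] $(V,\phi)$ is constructibly isomorphic over $L$ to $P_L/H$, for a
principal dynamics $(W,\chi,G,P,\psi)$ over $K$ and a subgroup $H$ of $G_L$.
\end{itemize}
Each of (a) and (b) implies (c).

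Conversely, suppose that $K$ is algebraically closed and (c) holds. Then (b)
holds over a finite purely inseparable extension of $L$. If $K$ is also
uncountable, then over that extension some limited set contains an entire
Zariski dense orbit.
\end{thm}

For $K=\Cc$ the three conditions are therefore equivalent. When (c) fails, the
height tends to infinity along every dense orbit, outside a set of times of
density zero.

\begin{para}{\bf Isotriviality.}
It remains to see how much $H$ can move. Up to conjugation, it moves only in
unipotent directions.
\end{para}

\begin{thm}\label{unip}
Suppose that $K$ is algebraically closed and (c) holds. After a finite extension
of $L$, the data can be chosen so that $G$ is linear and $G=HN$, where $N$ is the
unipotent radical of $G$. The generic fiber of $P_L/H\to W_L$ is then an affine
space over $L(W)\perf$.
\end{thm}

Recall that $\phi$ is \emph{cohomologically hyperbolic} if exactly one of its
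dynamical degrees $\lambda_0,\dots,\lambda_{\dim V}$ is maximal. Polarized
endomorphisms and H\'enon maps are examples.

\begin{cor}\label{desc}
Let $(V,\phi)$ be as in Theorem \ref{main}, and assume (a) or (b).
\begin{itemize}
\item[(1)] If $V$ is not geometrically uniruled, then $(V,\phi)$ is isotrivial.
\item[(2)] If $\phi$ is cohomologically hyperbolic, then $(V,\phi)$ descends to $K$.
\item[(3)] If $(V,\phi)$ is primitive, then it descends to $K$.
\end{itemize}
\end{cor}

Part (1) makes no assumption on the degree of $\phi$ or on its quotients. Part
(2) is close to what can be extracted from \cite{Ch}. For polarized maps in
characteristic $0$, the conclusion of \cite{GV1} is biregular, and so is finer
than ours. Part (3) is the theorem of \cite{CH1}.\footnote{A primitive dynamics
with a nonconstant invariant function is a curve with a map of finite order. It
has no dense orbit, and (b) need not imply descent for it: consider
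$x\mapsto t/x$ over $\Cc(t)$.}

In characteristic $0$ the theorems give normal forms.

\begin{cor}\label{normal}
Let $K$ be algebraically closed of characteristic $0$, let $(V,\phi)$ be as in
Theorem \ref{main}, and assume (a) or (b). After a finite extension of $L$, the
map $\phi$ is birationally conjugate to a map
\[
(w,y_1,\dots,y_s)\longmapsto
\Bigl(\chi(w),\ \bigl(A_i(w)y_i+b_i(w,y_1,\dots,y_{i-1})\bigr)_{i\le s}\Bigr)
\]
of $W\times\Aa^{r_1}\times\dots\times\Aa^{r_s}$, where $(W,\chi)$ and the
matrices $A_i$ are defined over $K$.

If $V$ is a surface, then either $(V,\phi)$ is isotrivial or the normal form is
\begin{equation}\label{surf}
(w,y)\longmapsto\bigl(\chi(w),\ A(w)y+t_1\beta_1(w)+\dots+t_l\beta_l(w)\bigr),
\end{equation}
with $W$ a curve, $A,\beta_j\in K(W)$ and $t_j\in L$. Conversely, every dynamics
of the form \eqref{surf} satisfies (b).
\end{cor}

The second alternative does occur; see Example \ref{ex}.

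\begin{para}{\bf Method.}
The proof does not use the trichotomy theorem for difference fields. In \S2 we
show that a set of functions limited over two algebraically closed fields is
limited over their intersection. This is a counterpart, for degrees, of
Chatzidakis's results on internality over an intersection \cite{Ch}. The use of
jets follows Pillay and Ziegler \cite{PZ}, and the use of chains follows Campana
\cite{Ca}. The outcome is a canonical fibration along which the iterates of
$\phi$ have bounded degree.

In \S3 we build $P$ and $G$ from this fibration. The construction is a form of
the liaison groupoid of Zilber, Poizat and Hrushovski \cite{Hr}. In
characteristic $0$, such groups have been attached to algebraic dynamics by
Bell, Moosa and Satriano \cite{BMS} and by Kamensky and Moosa \cite{KM}. Theorem
\ref{main} is proved in \S4. The other statements are proved in \S5, where the
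main input is a rigidity theorem of Martin \cite{Ma}.
\end{para}

\section{Limited sets}

We work in a large algebraically closed field $\Omega$. Definability and
independence refer to the theory of algebraically closed fields. Thus definable
sets are constructible, the definable closure of a field is its perfect closure,
and every definable set has a canonical parameter, its \emph{code}. A point of a
$k$-definable set $D$ is \emph{generic} over $k$ if its transcendence degree over
$k$ is $\dim D$. In \S\S2--3 the field $K$ is perfect, and $q$ denotes a power of
the characteristic exponent.

Call $S\subset\Omega$ \emph{limited over} a field $k$ if there is a
finite-dimensional $k$-subspace $A$ of $\Omega$ such that each element of $S$ is
a quotient of two elements of $A$. A set of tuples is limited if the set of their
entries is. The property persists when $k$ is enlarged. It is preserved by finite
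unions, and by applying a fixed rational function with coefficients in $\Omega$.

\begin{lem}\label{free}
Let $M/k$ be finitely generated, let $S\subset M$, and let $k'\supset k$ be free
from $M$ over $k$. If $S$ is limited over $k'$, then it is limited over $k$, and
$A$ can be taken inside $M$.
\end{lem}

\begin{proof}
Note first that if $S$ and the base field lie in a field $M'$, then $A$ can be
moved into $M'$. Indeed, choose a basis of $\Omega$ over $M'$, and replace $A$ by
the span of the coordinates of its elements. An equation $a=fb$ with $b\ne0$
gives $a_i=fb_i$ with some $b_i\neq0$.

Now choose $k_1/k$ finite with $Mk_1/k_1$ regular. Then $k'k_1$ and $Mk_1$ are
linearly disjoint over $k_1$. After moving $A$ into $Mk'k_1$ and clearing
denominators, we may take $A=A_1\otimes_{k_1}k'k_1$, with $A_1\subset Mk_1$ of
finite dimension over $k_1$. Expanding $a=fb$ in a basis of $k'k_1$ over $k_1$
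shows that $f$ is a quotient of elements of $A_1$. Finally $A_1$ has finite
dimension over $k$, and can be moved into $M$.
\end{proof}

\begin{prop}\label{meet}
Let $F/K$ be finitely generated, and let $k_1,k_2$ be algebraically closed fields
containing $K$. A subset of $F$ that is limited over $k_1$ and over $k_2$ is
limited over $F\cap k_1\cap k_2$.
\end{prop}

\begin{proof}
Choose $E_i\subset k_i$, finitely generated over $K$, such that $F$ is free from
$k_i$ over $E_i$. By Lemma \ref{free} the given set is limited over $E_i$.
Replacing $F$ by $F^{1/q}$ changes $F\cap k_1\cap k_2$ only by a finite
extension, so we may assume that both extensions $FE_i/F$ are separable. Let
$\CA$ be the collection of all subsets of $F$ limited over both $E_1$ and $E_2$.

Let $I$ be the kernel of the multiplication $F\otimes_KF\to F$. For $r\ge0$, the
ring $J_r=(F\otimes_KF)/I^{r+1}$ has finite dimension over the left factor $F$.
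Fix a basis $(\xi_{rj})_j$, and define $D_{rj}:F\to F$ by
$1\otimes f=\sum_jD_{rj}(f)\,\xi_{rj}$.

\claim{1} If $S\in\CA$, then $D_{rj}(S)\in\CA$.

Let $E=E_i$ and $M=FE$. The ring $R=M\otimes_FJ_r$ is local with residue field
$M$, and the $(r+1)$-st power of its maximal ideal is zero. Since $M/F$ is
separable, $f\mapsto1\otimes f$ extends to a ring homomorphism $\theta:M\to R$
inducing the identity on the residue field. The homomorphism $E\otimes_KE\to R$,
$c\otimes c'\mapsto c\,\theta(c')$, kills the $(r+1)$-st power of the diagonal
ideal, so its image has finite dimension over $E$. Hence $\theta$ carries any
finite-dimensional $E$-subspace $A\subset M$ into a finite-dimensional
$E$-subspace of $R$. For $a,b\in A$ with $b\ne0$ we have
\[
\theta(a/b)=\theta(a)\sum_{l=0}^r\frac{(b-\theta(b))^l}{b^{l+1}}.
\]
So the coordinates of the elements $\theta(a/b)$ in the basis $(\xi_{rj})$ form a
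set limited over $E$. This proves the claim.

\smallskip
Write $F=K(x)$. If $y$ is a conjugate of $x$ over $K$, let $f(y)$ and $S(y)$
denote the images of $f\in F$ and $S\subset F$ in $K(y)$. Let $Y_i$ be the locus
of $x$ over $E_i\alg$. Call $(y,z)$ a \emph{link} if, for some $i$ and some
$\alpha\in\Aut(\Omega/K)$, the points $y,z$ are independent generic points of
$\alpha(Y_i)$ over $\alpha(E_i\alg)$. Write $y\sim z$ if $y$ and $z$ are joined by
a finite chain of links. This is an $\Aut(\Omega/K)$-invariant equivalence
relation on the conjugates of $x$.

\claim{2} If $y\sim z$ and $S\in\CA$, then $S(z)$ is limited over $K(y)$.

By induction on the length of the chain, it suffices to prove the following. If
$(y,z)$ is a link, and $S(y)$ is limited over a field $k$ for every $S\in\CA$,
then so is $S(z)$.

Let $\kappa=\alpha(E_i\alg)$ and $Y=\alpha(Y_i)$ witness the link, and fix
$S\in\CA$. Each $f\in F$ defines a function $f_Y\in\kappa(Y)$. For $f\in S$ these
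are quotients of elements of one finite-dimensional $\kappa$-subspace
$A\subset\kappa(Y)$. Let $(\mathcal O,\mathfrak m)$ be the local ring at $y$ of
$Y_{\kappa(y)}$. It is a Noetherian domain containing $\kappa(Y)$. Let $A'$ be
the $\kappa(y)$-span of $A$ in $\mathcal O$. By Krull's intersection theorem
there is $r$ such that $\mathfrak m^{r+1}$ meets the span of $A'\cdot A'$
trivially. For $f\in S$ consider the linear system over $\kappa(y)$
\begin{equation}\label{lin}
a'\equiv f_Y\,b'\pmod{\mathfrak m^{r+1}},\qquad (a',b')\in A'\times A'.
\end{equation}
Writing $f_Y=a/b$ with $a,b\in A$ gives a nonzero solution. Any solution has
$a'b-ab'\in\mathfrak m^{r+1}$, hence $a'b=ab'$. So every nonzero solution has
$b'\ne0$ and $f_Y=a'/b'$.

The homomorphism $F\otimes_KF\to\mathcal O$, $g\otimes f\mapsto g(y)f_Y$, sends
$I$ into $\mathfrak m$. Thus modulo $\mathfrak m^{r+1}$ we have
$f_Y\equiv\sum_jD_{rj}(f)(y)\,\eta_j$, with $\eta_j$ independent of $f$. By Claim
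1 and the hypothesis on $y$, the matrices of the systems \eqref{lin}, as $f$
ranges over $S$, form a set limited over $k$. By Cramer's rule each system has a
nonzero solution whose coordinates are $0$, $\pm1$ or signed minors of its
matrix. These coordinates again form a set limited over $k$. As $z$ is generic on
$Y$ over $\kappa(y)$, we have $f(z)=a'(z)/b'(z)$, which is a fixed rational
function of these coordinates. This proves the claim.

\smallskip
Choose $y\sim x$ with $d=\trdeg(y/K(x))$ maximal. Let $Z_1,\dots,Z_l$ be the
absolutely irreducible components of the locus of $y$ over $K(x)$, and let $c$ be
the code of their union. Replacing $c$ by $c^q$, we have $c\in F$. The point $y$
is free from $F$ over $K(c)$. By Claim 2 each $S\in\CA$ is limited over $K(y)$,
and so, by Lemma \ref{free}, over $K(c)$. It remains to show that $c\in k_i$.

Let $x'\sim x$, and let $y'$ be generic in $Z_j$ over $K(x,x')\alg$. Then $y'$ is
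conjugate to $y$ over $K(x)$, so $y'\sim x\sim x'$. By maximality and invariance,
$\trdeg(y'/K(x'))\le d$. The locus of $y'$ over $K(x')\alg$ contains $Z_j$, and
therefore equals it. This holds for each $j$, so $c\in K(x')\alg$. Now take for
$x'$ a generic point of $Y_i$ independent from $x$ over $E_i\alg$. We obtain
$c\in K(x)\cap K(x')\alg\subset E_i\alg\subset k_i$.
\end{proof}

\begin{cor}\label{core}
Let $\si$ be a $K$-endomorphism of a finitely generated field $F=K(x)$, and let
$S=\{\si^n(x):n\ge0\}$. There is a relatively algebraically closed subfield $F_0$
of $F$, containing $K$, such that:
\begin{itemize}
\item[(i)] $S$ is limited over $F_0$;
\item[(ii)] if $S$ is limited over a field $k\supset K$, then $F_0\subset k\alg$;
\item[(iii)] $\si(F_0)\subset F_0$.
\end{itemize}
\end{cor}

\begin{proof}
Take $F_0$ relatively algebraically closed, of least transcendence degree subject
to (i). In (ii), Proposition \ref{meet} shows that $S$ is limited over
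$F_0\cap k\alg$, and this field must then be $F_0$. The set $\si(S)$ is limited
over $\si(F_0)$, hence so is $S=\si(S)\cup\{x\}$. Thus $F_0\subset\si(F_0)\alg$.
The two fields have the same transcendence degree, so
$\si(F_0)\subset F_0\alg\cap F=F_0$.
\end{proof}

We call $F_0$ the \emph{core} of $(F,\si)$ over $K$. It does not depend on the
generator $x$.

\section{The groupoid of a bounded fibration}

Let $(V,\phi)$ be as in Theorem \ref{main}. We regard it as a dynamics over $K$
by passing to the total space. Write $L=K(t)$, replace $V$ by an affine open
subset, and let $v$ be a generic point of $V$ over $L$. Put $x=(t,v)$ and
$F=K(x)$. Let $X$ be the locus of $x$ over $K$, and let $\tau$ be the projection
of $X$ to the first coordinate. We identify $V$ with $\tau^{-1}(t)$.

The formula $\Phi(x)=(t,\phi(v))$ defines a rational self-map $\Phi$ of $X$, and
$x\mapsto\Phi(x)$ defines an endomorphism $\si$ of $F$. By hypothesis the fixed
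field of $\si$ on $F\perf$ is $L\perf$. Since $\dim V>0$, the map $\phi$ has
infinite order.

Let $F_0=K(w_0)$ be the core, and let $W$ be the locus of $w_0$ over $K$. We
obtain a dynamics $(W,\chi)$ over $K$ and an equivariant map $\pi:X\dto W$ with
$\pi(x)=w_0$. As $F_0$ is algebraically closed in $F$, we may shrink $X$ and $W$
so that $\pi$ is a morphism with irreducible fibers $X_w$ of constant dimension.

A \emph{definable principal dynamics} over a field $k$, with base $(W,\chi)$,
consists of the following $k$-definable data: a group $G$ acting on the right on
a set $P$; a map $\varpi:P\to W$ with dense image, whose nonempty fibers are
regular $G$-orbits; and a $G$-equivariant map $\psi$ that lifts $\chi$ over a
dense open subset of $W$.

\begin{prop}\label{galois}
Suppose that $F_0\cap L=K$. Then there are a definable principal dynamics
$(G,P,\varpi,\psi)$ over $K(w_0)$ with base $(W,\chi)$, a $K(x)$-definable
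subgroup $H$ of $G$, and a $K(x)$-definable generically bijective map $P/H\to V$
that generically conjugates $\psi$ to $\phi$.
\end{prop}

\begin{proof}
An \emph{arrow} $p:w\to w'$ is the germ of a generically bijective definable map
$X_w\to X_{w'}$ that commutes with $\tau$. We identify $p$ with the code of the
closure of its graph. The arrows in a definable family form a definable set, and
composition and inversion are definable on such sets. If $z\in X_w$ is generic
over $K(p)$, then $p(z)$ is defined and is generic in $X_{w'}$ over $K(p)$.

Let $w\in W$ be generic over $K$. Then $\Phi^n$ induces a dominant map
$\Phi^n_w:X_w\dto X_{\chi^n(w)}$. By Corollary \ref{core}(i), all these maps lie
in one definable family, so the cardinalities of their generic fibers are
bounded. These cardinalities are the powers $e^n$ of a fixed integer $e$, because
all the points $\chi^n(w)$ are generic. Hence $e=1$, and the $\Phi^n_w$ are
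arrows. They are distinct, since $\phi$ has infinite order.

Let $C_w$ be the Zariski closure of $\{\Phi^n_w:n\ge0\}$ in a $K(w)$-definable
set of arrows with source $w$ that contains them. Then $C_w$ is $K(w)$-definable,
of some dimension $D>0$. We make the choice for one generic $w$ and transport it
to the others by conjugation. After shrinking $W$, the $C_w$ extend to a
$K$-definable family, indexed by all $w\in W$, of $D$-dimensional sets of arrows
with source $w$. Write $C\approx C'$ if the symmetric difference of $C$ and $C'$
has dimension $<D$. Call an arrow $p:w\to w'$ \emph{admissible} if
\[
C_{w'}\circ p\approx C_w.
\]
The admissible arrows form a groupoid. Each of them has the form
$p_2^{-1}p_1$ with $p_1\in C_w$ and $p_2\in C_{w'}$. Since dimension is definable,
the groupoid is $K$-definable.

\claim{1} For generic $w$, the arrow $\Phi_w$ is admissible. Any two generic
points of $W$ are joined by an admissible arrow.

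The definable set $C_{\chi(w)}\circ\Phi_w$ contains $\Phi^n_w$ for all $n\ge1$. It
therefore contains every generic point of $C_w$. It also has the same Morley rank
and degree as $C_w$, because $\chi(w)$ is conjugate to $w$ over $K$. This gives
the first assertion. It follows that $w_0$ and $\chi(w_0)$ have the same
isomorphism class in the groupoid. The code of this class lies in $F_0\perf$ and
is fixed by $\si$, so it lies in $F_0\perf\cap L\perf=K$. The class is thus
$K$-definable. It contains $w_0$, and hence all generic points of $W$. The claim
is proved.

\smallskip
Let $P_w$ be the set of admissible arrows with source $w$. Put $P=P_{w_0}$, let
$\varpi$ be the target map, and let $G$ be the group of admissible arrows
$w_0\to w_0$. Put $\psi(p)=\Phi_{\varpi(p)}\circ p$. By Claim 1 this is a definable
principal dynamics over $K(w_0)$.

If $p\in P$ is generic over $K(x)$, then $p$ is independent from $x$ over
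$K(w_0)$. So $x$ is generic in $X_{w_0}$ over $K(p)$, and $p(x)$ is defined. It
lies in $V$, and $(\psi p)(x)=\phi(p(x))$. Define
\[
H=\{\gamma\in G:\ (p\gamma)(x)=p(x)\text{ for all }p\in P
\text{ generic over }K(x,\gamma)\}.
\]
This is a $K(x)$-definable subgroup of $G$. Testing on the generics over a larger
field gives the same set. The proposition follows, by compactness, from the next
two claims.

\claim{2} If $p\in P$ is generic over $K(x)$, then $p(x)$ is generic in $V$ over
$K(x)$.

Let $\mathcal Z(x)$ be the finite set of loci over $K(x)\alg$ of the points
$p(x)$, for $p\in P_{\pi(x)}$ generic over $K(x)$. We have
$K(\Phi(x))\alg=K(x)\alg$, and $\rho\mapsto\rho\circ\Phi_{w_0}$ is a
$K(x)$-definable bijection $P_{\chi(w_0)}\to P_{w_0}$. Hence
$\mathcal Z(\Phi(x))=\mathcal Z(x)$. The code of $\mathcal Z(x)$ is therefore
fixed by $\si$, and each of these loci is defined over $L\alg$.

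On the other hand, $w=\varpi(p)$ is generic in $W$ over $K$, and $p(x)$ is generic
in $X_w$ over $K(w)$. So $p(x)$ is generic in $X$ over $K$, and hence in $V$ over
$L$. Each locus in $\mathcal Z(x)$ is therefore all of $V$.

\claim{3} Let $p,p'\in P$ each be generic over $K(x)$. Then $p(x)=p'(x)$ if and
only if $p'\in pH$.

Either condition implies that $p$ and $p'$ have the same target $w$. So we may
write $p'=p\gamma$ with $\gamma\in G$. Let $p''\in P$ be any generic over
$K(x,p,p')$, and put $\rho=p''p^{-1}$. Then $\rho$ is generic in $P_w$ over
$K(x,p,p')$, and so is independent from $(x,p,p')$ over $K(w)$. It follows that
$x$ is generic in $X_{w_0}$ over $K(p,\rho)$, and also over $K(p',\rho)$. Thus
$p(x)$ and $p'(x)$ are both generic in $X_w$ over $K(\rho)$, and
\[
\rho(p(x))=p''(x),\qquad \rho(p'(x))=(p''\gamma)(x).
\]
Since $\rho$ is injective on generic points, $p(x)=p'(x)$ if and only if
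$p''(x)=(p''\gamma)(x)$. This holds for every choice of $p''$, which proves the
claim.
\end{proof}

\begin{lem}\label{algebraize}
Let $(G,P,\varpi,\psi)$ be a definable principal dynamics over $K$, and let $H$ be
an $L$-definable subgroup of $G$. If there is an $L$-definable generically
bijective map $P/H\to V$ that generically conjugates $\psi$ to $\phi$, then
$(V,\phi)$ satisfies (c).
\end{lem}

\begin{proof}
A group definable over a perfect field is definably isomorphic, over that field,
to an algebraic group (Weil, van den Dries, Hrushovski; see \cite{Bo,Po}). So we
may assume that $G$ is an algebraic group over $K$. Then $H$ is a closed subgroup
defined over $L\perf$.

Let $w$ be generic in $W$. A point of $\varpi^{-1}(w)$ over a finite Galois
extension of $K(w)\perf$ gives a Galois cocycle with values in $G$. This
identifies $\varpi^{-1}(w)$ definably with an algebraic $G$-torsor over
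$K(w)\perf$. An equivariant bijection of torsors is algebraic, since it becomes a
translation once base points are chosen. So $\psi$ gives an isomorphism, over
$K(w)\perf$, from this torsor to its conjugate at $\chi(w)$.

The torsor and the isomorphism are defined over $K(w^{1/q})$ for some $q$. This
field is stable under $\si$. Replacing $W$ by the locus of $w^{1/q}$ and spreading
out, we obtain a principal dynamics over $K$. Finally, apply a power of Frobenius
to all the data. This does not change the constructible isomorphism class of the
quotient, and for a large enough power $H$ is defined over $L$.
\end{proof}

\section{Limited orbits}

We now produce a family of limited orbits to which \S3 applies. The use of density
and Noetherian induction in case (a) is in the manner of \cite{BGT}.

\begin{lem}\label{family}
Assume (a) or (b). Then there are a geometrically integral $K$-variety $U$ with
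$U(K)$ dense and a dominant map $g:U_L\dto V$ with the following property. If $u$
is generic in $U$ over $L$, then the orbit of $g(u)$ is limited over some field
$k\supset K(u)$ that is free from $L$ over $K$.
\end{lem}

\begin{proof}
Let $A\subset L$ be the finite-dimensional $K$-space that bounds $Y$, and view
$\Aa=A^{N+1}$ as an affine space over $K$. Let $g:\Aa_L\dto\Pp^N$ be the
tautological map. If $k$ is free from $L$ over $K$, then it is linearly disjoint
from $L$. So $g$ is regular at the nonzero points of $\Aa(k)$, and the affine
coordinates of their images form a set limited over $k$. We also use that an
irreducible $K$-variety in which a set of $K$-points is dense is geometrically
integral, and that this set remains dense over $L$.

Assume (b). Let $T_n$ be the set of $u\in\Aa(K)$ such that
$g(u),\dots,\phi^n(g(u))$ are defined and lie in $Y$. The closures of the $T_n$
decrease, so they stabilize. Some component $U$ of the stable closure dominates
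$V$, and $T_n\cap U$ is dense in $U$ for each $n$. Represent $\phi^n$ by a tuple
$\tilde\phi_n$ of forms over $L$, not all vanishing on $V$. Expanded in a
$K$-basis of $L$, the condition $u'\wedge\tilde\phi_n(u)=0$ on $u'\in\Aa$ is a
linear system with coefficients in $K[u]$. It has a nonzero solution when
$u\in T_n$, and hence also when $u$ is generic in $U$. So $\phi^n(g(u))$ lies in
$g(\Aa(K(u)))$ for all $n$, and we may take $k=K(u)$.

Assume (a). Put $a_n=\phi^n(a)$, and choose $u_n\in\Aa(K)$ with $g(u_n)=a_n$
whenever $a_n\in Y$. Call a set of integers \emph{large} if it has positive upper
Banach density. Let $U$ be a minimal closed subset of $\Aa$ such that
$T=\{n:u_n\in U\}$ is large. Then $U$ is irreducible, and $\{u_n:n\in T'\}$ is
dense in $U$ for every large $T'\subset T$.

By the pigeonhole principle, $T\cap(T-m)$ is large for some $m\ge1$. Let
$R\subset U\times U$ be a minimal closed set that contains $(u_n,u_{n+m})$ for a
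large set of $n\in T\cap(T-m)$. Then $R$ is irreducible, these pairs are dense in
it, and it dominates both factors. By density, $\phi^m(g(u))=g(u')$ for $(u,u')$
generic in $R$ over $L$.

Let $V'$ be the closure of $g(U_L)$ in $V$. The map $\phi^m$ sends each point of
$V'$ at which it is regular into $V'$. So $a_{n+jm}\in V'$ for $n\in T$ and
$j\geq0$. All but finitely many points of the orbit therefore lie in $m$
subvarieties of dimension at most $\dim V'$. As the orbit is dense, $V'=V$.

Choose a sequence $u=u^{(0)},u^{(1)},\dots$, free from $L$ over $K$, in which each
consecutive pair is generic in $R$. Let $k$ be the field it generates over $K$.
The points $\phi^{mj}(g(u))=g(u^{(j)})$ form a set limited over $k$. The rest of
the orbit is obtained from them by applying $\phi,\dots,\phi^{m-1}$, so the whole
orbit is limited over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
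Assume (a) or (b). We may replace $K$ and $L$ by $K\perf$ and $LK\perf$. Indeed
the hypotheses persist, and (c) over the larger fields gives (c) over the original
ones after applying a power of Frobenius to the data.

Take $U,g,u,k$ from Lemma \ref{family}, and apply \S3 to the generic point
$v=g(u)$ of $V$. By Corollary \ref{core}(ii) we have $F_0\subset k\alg$. Also
$F_0\subset F\subset L(u)$, and $k\alg$ is linearly disjoint from $L$ over $K$.
Hence $F_0\subset K(u)$ and $F_0\cap L=K$.

Proposition \ref{galois} now gives a principal dynamics definable over $K(u)$,
together with a subgroup and a generic bijection definable over $L(u)$. The
properties asserted there are first-order conditions on $u$, with parameters in
$L$. They hold at the generic point of $U_L$, hence on a dense open set, and hence
at some point of $U(K)$. Specializing $u$ to this point and applying Lemma
\ref{algebraize} gives (c).

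Conversely, let $K$ be algebraically closed and assume (c). Let $e:P_L\to V$ be
the resulting constructible map. For some $q$, the point $e(p)$ is generically a
rational function of $p^{1/q}$ with coefficients in $L'=L^{1/q}$. So $e$ maps the
$K$-points of a dense open subset of $P$ into a limited set $Y\subset V(L')$. For
each $n$, a general $p\in P(K)$ satisfies $\phi^i(e(p))=e(\psi^i(p))\in Y$ for all
$i\le n$. This gives (b) over $L'$.

If $K$ is uncountable, we can choose $p\in P(K)$ so that this holds for all $n$,
and so that $e(p)$ is generic over a countable field of definition $L_0$ of
$(V,\phi)$. The orbit of $e(p)$ is then dense, by the following argument (cf.\
\cite{AC,BGR}). The orbit is infinite. The union of the top-dimensional components
of its closure is therefore unchanged when $e(p)$ is replaced by $\phi(e(p))$. Its
code is thus an invariant function, and lies in $L_0\perf$. Since this union
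contains a generic point of $V$ over $L_0$, it is $V$.
\end{proof}

\section{Rigidity of subgroups}

In this section subgroups are closed and reduced. We use three results on
algebraic groups.

\begin{itemize}
\item[(G1)] (Chevalley, Rosenlicht; see \cite{Br}.) Let $G$ be an algebraic group
over an algebraically closed field. It has a connected linear normal subgroup
$G\aff$ such that $G^0/G\aff$ is an Abelian variety. It also has a smallest normal
subgroup $G\ant$ with linear quotient. The group $G\ant$ is connected, is central
in $G^0$, and has no nontrivial linear quotient. Both subgroups are compatible
with extension of the algebraically closed field.
\item[(G2)] (A special case of \cite[Theorem 10.3]{Ma}.) Let $K\subset K'$ be
algebraically closed fields, and let $G$ be a reductive group over $K$, not
necessarily connected. A subgroup of $G_{K'}$ that lies in no proper parabolic
subgroup is conjugate to a subgroup defined over $K$.
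\item[(G3)] (Rosenlicht \cite{Ro}.) Over a perfect field, a homogeneous space of a
connected unipotent group is isomorphic to an affine space.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{unip}]
We work over $L\alg$, since all the data will be defined over a finite extension
of $L$. Among the presentations of $(V,\phi)$ as $P/H$, choose one with
$(\dim G,\,|G/G^0|)$ lexicographically least.

Conjugating $H$ does not change the isomorphism class of $P/H$. If $H$ lies in a
$K$-subgroup $G'$, then $P\to P/G'$ is another presentation; its base is
irreducible because $P/H$ dominates it. If $H$ contains a normal $K$-subgroup
$G''$, we can pass to $P/G''$ and $G/G''$. Minimality therefore gives:
\begin{itemize}
\item[(M1)] no conjugate of $H$ lies in a proper $K$-subgroup of $G$;
\item[(M2)] $H$ contains no normal $K$-subgroup of $G$ of positive dimension.
\end{itemize}
Property (M1) passes to the image of $H$ in any quotient of $G$ over $K$.

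\claim{1} $H$ maps onto $Q=G/G\aff$.

Let $\bar H$ be the image, and let $A=Q^0$. The group $\bar HA$ is a union of
components of $Q$, so it equals $Q$ by (M1). The group $B=\bar H\cap A$ is normal
in $Q$. It is the closure of its torsion points, so it is defined over $K$.

Now $\bar H/B$ is a complement to $A'=A/B$ in $Q/B$. As $K$ is algebraically
closed, there is also a complement $\Gamma$ defined over $K$. Then $\bar H/B$ is
the graph of a cocycle $c:\Gamma\to A'(L\alg)$. With $n=|\Gamma|$, the cocycle
$nc$ is a coboundary. Since $A'$ is divisible, $c$ is cohomologous to a cocycle
with values in the $n$-torsion of $A'$, which consists of $K$-points. So a
conjugate of $\bar H/B$ is defined over $K$, and (M1) gives $\bar H=Q$.

\claim{2} $G$ is linear.

The group $H\ant$ has trivial image in $G/G\ant$. So it lies in $G\ant$ and is
central in $G^0$. By Claim 1, the quotient of $Q$ by the image of $H\ant$ is a
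quotient of $H/H\ant$, and is therefore linear. So $H\ant$ maps onto $A$, and
$G^0=G\aff H\ant$. Thus $G^0/H\ant$ is linear, which forces $G\ant\subset H\ant$.
By (M2), $G\ant$ is trivial.

\smallskip
Let $N$ be the unipotent radical of $G$. Every parabolic subgroup of $G/N$ over
$L\alg$ is conjugate to one defined over $K$. By (M1), the image of $H$ in $G/N$
lies in no proper parabolic subgroup. By (G2) it is conjugate to a $K$-subgroup,
and by (M1) again it is all of $G/N$. Thus $G=HN$.

The generic fiber of $P/H\to W$ is now a homogeneous space under $P\times^GN$,
which is a form of $N$ over the function field of $W$. The last assertion follows
from (G3).
\end{proof}

The case where the base is a point can be described directly.

\begin{lem}\label{point}
Let $(V,\phi)$ be as in Theorem \ref{main}. Suppose that $V(L)$ is dense and that
(c) holds with $W$ a point. Then $(V,\phi)$ is constructibly isomorphic to $T/T_1$
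with translation by $\gamma$. Here $T$ is a commutative subgroup of a $K$-form of
$G$, topologically generated by $\gamma\in T(K)$, and $T_1$ is a subgroup defined
over $L\perf$.
\end{lem}

\begin{proof}
The map $\psi$ is a $K$-point $\gamma$ of the group $\Aut_G(P)$. This group is a
form of $G$, and it acts on $P_L/H$. Let $T$ be the closure of the group generated
by $\gamma$. There are no nonconstant $T$-invariant functions, so by Rosenlicht's
theorem on rational quotients $T$ has a dense orbit. That orbit contains a point
over $L\perf$, and we let $T_1$ be its stabilizer.
\end{proof}

\begin{proof}[Proof of Corollary \ref{desc}]
(1) Pass to $K\alg$ and apply Theorem \ref{unip}. If the affine space there has
positive dimension, then $V$ is uniruled. Otherwise $H=G$ and $P_L/H=W_L$.

For (2) and (3), take the presentation over $L$ constructed in \S4, and let
$r=\dim G/H$. If $r=0$, then $H$ is a union of components of $G_L$. It is then
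defined over $K\alg\cap L=K$, and $(V,\phi)$ descends.

(2) The product formula for dynamical degrees \cite{DN,Tr} states that
$\lambda_i(\phi)=\max_j\lambda_j(\chi)\,\lambda_{i-j}(\phi|W)$, where the last
factor is the relative dynamical degree. By construction the iterates of $\phi$
have bounded degree on the fibers over $W$, so all the relative dynamical degrees
equal $1$. Hence
\[
\lambda_i(\phi)=\max\{\lambda_j(\chi):i-r\le j\le i\}.
\]
The largest dynamical degree is thus attained at least $r+1$ times, and so $r=0$.

(3) By primitivity, either $r=0$ or $W$ is a point. In the second case apply Lemma
\ref{point}. The connected commutative group $T/T_1$ is semi-Abelian or unipotent,
since otherwise its quotient by its unipotent radical would contradict
primitivity.

If it is semi-Abelian, then $T_1$ contains the unipotent radical $T_u$ of $T$. The
subgroup $T_1/T_u$ is the closure of its torsion points, which are algebraic over
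$K$. So $T_1$ is defined over $K\alg\cap L\perf=K\perf$, and $(V,\phi)$ descends.

If it is unipotent, then the characteristic is $0$, because $\phi$ has infinite
order. A topologically cyclic unipotent group is then $\mathbb G_a$, and a
nontrivial translation of $\mathbb G_a$ is conjugate to $y\mapsto y+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{normal}]
Take $G=HN$ as in Theorem \ref{unip}. Let $N=N_0\supset\dots\supset N_s=1$ be the
lower central series, and put $V_i=P/HN_i$. Thus $V_0=W_L$, and $V_s$ is
birational to $V$.

The fiber $HN_{i-1}/HN_i$ of $V_i\to V_{i-1}$ is the vector space
$M_i=N_{i-1}/(N_{i-1}\cap HN_i)$. The group $N_{i-1}$ acts on it by translations,
and $H$ acts linearly through $H/(H\cap N)=G/N$. Since $G/N$ is reductive, the
representation $M_i$ is isomorphic to one defined over $K$. So $V_i\to V_{i-1}$ is
a torsor under the pullback of the vector bundle $P\times^GM_i$ on $W$. This bundle
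and its dynamics are defined over $K$. Choose rational trivializations of these
bundles over $K$, and rational sections of the torsors. This gives the normal
form.

We next examine $b_1$. Write $G/N_1=R\ltimes M$ over $K$, with $R$ reductive and
$M=N/N_1$. The image of $H$ contains a Levi subgroup of $G/N_1$, and after
conjugation we may assume that it contains $R$. The quotient of $P/N_1$ by $R$ is
an affine bundle over $W$ with fiber $M$. It is defined over $K$, with dynamics
$y\mapsto\tilde A(w)y+\tilde b(w)$, say. The bundle $V_1$ is its quotient by a map
of representations $M\to M_1$. This map can be written $\sum t_j\ell_j$, where
$t_j\in L$ and the $\ell_j$ are maps of representations over $K$. So we may take
$b_1=\sum t_j\ell_j(\tilde b)$.

Now let $V$ be a surface, and let $r=\dim G/H$. If $r=0$, the dynamics is
isotrivial. If $r=1$, then $M_1\ne0$, because a subgroup of $N$ that maps onto
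$N/N_1$ is all of $N$. Hence $V$ is birational to $V_1$, and we obtain
\eqref{surf}. If $r=2$, then $W$ is a point. The group $T$ of Lemma \ref{point} is
linear and topologically cyclic, so it is the product of a diagonalizable group
and at most one copy of $\mathbb G_a$. All its subgroups are defined over $K$, and
the dynamics is isotrivial.

Finally, consider a map \eqref{surf}. The points $(w,y)$ with $w\in W(K)$ and
$y\in K+\sum Kt_j$ form a dense limited set. This set is preserved by the map
wherever $\chi$, $A$ and the $\beta_j$ are regular. So (b) holds.
\end{proof}

\begin{example}\label{ex}
The map $\phi_t(w,y)=(w^2,\,y+w+tw^3)$ over $\Cc(t)$ has a Zariski dense orbit of
bounded height, and is not isotrivial.

We use the following observation. Suppose that $d$ is a rational function and
$d(w^2)-d(w)$ is a Laurent polynomial. Counting poles in $\mathbb G_m$ shows that
$d$ is a Laurent polynomial too. Hence, for each odd $j$, the coefficients of the
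monomials $w^{2^ij}$ $(i\geq0)$ in $d(w^2)-d(w)$ add up to zero.

In particular $d(w^2)-d(w)=w+tw^3$ has no rational solution, so $y=\infty$ is the
only invariant rational section. An invariant function involving $y$ would give a
solution, by averaging the roots in $y$ of its numerator or denominator. So there
is no nonconstant invariant function. As $\phi_t$ has the form \eqref{surf},
Theorem \ref{main} provides a dense orbit in a limited set.

If $\phi_t$ were isotrivial, it would be conjugate to $\phi_s$ over
$K'=\Cc(s,t)\alg$, with $s,t$ algebraically independent. Both maps have core
$K'(w)$ over $K'$. A conjugacy preserves the core and the section $y=\infty$, so it
has the form $(w,y)\mapsto(w^{\pm1},\,c(w)y+d(w))$. Here $c(w^2)=c(w)$, so $c$ is
constant, and
\[
d(w^2)-d(w)=w^{\pm1}+sw^{\pm3}-c\,(w+tw^3).
\]
The observation forces the positive sign, $c=1$ and $s=t$, a contradiction.
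\end{example}

\end{document}
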